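\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{result}{Result}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\adj}{\mathop{\rm adj}}
\newcommand{\diag}{\mathop{\rm diag}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newenvironment{proof}{\par\noindent{\it Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\begin{titlepage}
\begin{center}
{\bf\LARGE $\boldsymbol{\Lambda_b}$ Decays into $\boldsymbol{\Lambda}$-Vector and $\boldsymbol{\Lambda h^+h^-}$:\\[0.3em]
from Angular Distributions to Amplitudes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5em}
\begin{abstract}
The angular distribution of $\Lambda_b\to\Lambda(\to p\pi^-)h^+h^-$ at fixed
meson-pair mass is inverted exactly, for partial waves up to any spin $L$. The
decays $\Lambda_b\to\Lambda V$, with $V\to h^+h^-$ or $\ell^+\ell^-$, are the
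$P$-wave case. For an unpolarized $\Lambda_b$, a set of angular moments comes from
decay amplitudes if and only if the $\Lambda$ density matrix is non-negative and
its determinant is non-negative for all real values of the helicity cosine,
unphysical ones included. Apart from two unobservable phases there are generically
$4^L$ solutions, which we construct. Real amplitudes exist if and only if the $2L$
triple-product moments vanish and the determinant is a perfect square. Triple
products therefore give only half of the tests of naive Time Reversal; the other
$2L$ tests involve T-even moments alone. Any non-zero $\Lambda_b$ polarization
removes the ambiguities, outside an explicit exceptional set.
\end{abstract}
\vspace{6em}
PACS Numbers: 11.30.Er, 11.80.Et, 13.30.Eg, 14.20.Mr\newline
Keywords: Helicity, baryon decay, polarization, partial-wave ambiguities
\end{titlepage}

\section{Introduction}

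Beauty baryons are now recorded at the LHC in numbers large enough for tests of
discrete symmetries. $CP$ violation has been observed in
$\Lambda_b\to pK^-\pi^+\pi^-$~\cite{LHCbCP}, and there is evidence for it in
$\Lambda_b\to\Lambda K^+K^-$~\cite{LHCbKK}. The second mode is well suited to an
angular analysis, because the decay $\Lambda\to p\pi^-$ measures the hyperon spin.

Ajaltouni, Conte and Leitner~\cite{ACL} derived angular distributions and
polarization density matrices for $\Lambda_b\to\Lambda V(1^-)$, as a basis for
tests of Time Reversal (TR) with a polarized $\Lambda_b$. The full distribution for
one vector meson is known~\cite{HLS,Gutsche}, and its T-odd terms and their $CP$
asymmetries have been classified~\cite{Durieux,GL,WQY}. However, the measured
$\Lambda_b$ polarization is compatible with zero~\cite{LHCbpol}, and a meson pair
generally contains several interfering partial waves. One must then ask which
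distributions are possible, which amplitudes produce a given distribution, and
when those amplitudes are necessarily complex.

Partial answers exist. For one vector meson, the unpolarized moments fix four
moduli and constrain two relative phases~\cite{GL,LHZ}. For a polarized parent and
given resonance line shapes, the couplings of a three-body decay can be
determined~\cite{Marangotto}. The ambiguities of a scalar polynomial amplitude are
obtained by conjugating its zeros~\cite{Barrelet}. Ephremidze, Selesnick and
Spitkovsky~\cite{ESS} extended this idea to positive matrix polynomials whose
determinant has simple zeros. Hanselka and Sinn~\cite{HS} treated multiple zeros,
and proved that a non-degenerate real positive matrix polynomial has a real square
factor exactly when its determinant is a square (see also~\cite{GW}). These
theorems are the closest to our work. They do not impose the helicity selection
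rule of a decay, which changes both the existence condition and the number of
solutions.

Here we answer the three questions for any finite number of partial waves. To our
knowledge, Results 1--3 below are new. Section 2 writes the decay probability in
terms of one $2\times2$ amplitude matrix. Section 3 factorizes the $\Lambda$ density
matrix subject to the selection rule. Section 4 gives the physical region, the
solutions, the complete TR test, the effect of polarization and closed formulas for
$\Lambda_b\to\Lambda V$. Conclusions follow in section 5.

\section{$\boldsymbol{\Lambda_b}$ decay analysis}

We use the helicity formalism~\cite{JW} and the frames of Ref.~\cite{ACL}. The
$\Lambda_b$ has polarization ${\cal P}$ along the normal to the production plane,
and $(\theta,\phi)$ is the direction of the $\Lambda$ in the $\Lambda_b$ rest frame.
The angles $(\theta_1,\phi_1)$ of the proton and $(\theta_2,\phi_2)$ of the $h^-$ are
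taken in the helicity frames of the $\Lambda$ and of the pair. We set
$x=\cos\theta_2$ and $\chi=\phi_1+\phi_2$. The pair mass is fixed, and the decay
parameter $\alpha\neq0$ of the $\Lambda$ is taken as known.

\subsection{Partial waves of the intermediate state}

Let $H^j_{\lambda_1\lambda_2}$ be the amplitude for a $\Lambda$ of helicity
$\lambda_1$ and a pair of spin $j\le L$ and helicity $\lambda_2$. Angular momentum
conservation requires $\mu=\lambda_1-\lambda_2=\pm1/2$. Parity is violated, so the
$4L+2$ amplitudes are independent. We collect them in the matrix
\begin{equation}\label{M}
M_{\lambda\mu}(\theta_2)=\sum_{j=0}^{L}\sqrt{2j+1}\;H^j_{\lambda,\lambda-\mu}\,
d^j_{\lambda-\mu,0}(\theta_2)\ ,
\end{equation}
whose rows and columns are labelled $+$ and $-$. In terms of Legendre polynomials,
$d^j_{00}=P_j(x)$ and $d^j_{\pm1,0}\propto\sin\theta_2\,P_j'(x)$. The diagonal entries
of $M$ are therefore arbitrary polynomials in $x$ of degree at most $L$. The
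off-diagonal entries are $\sin\theta_2$ times arbitrary polynomials of degree at most
$L-1$.

\subsection{Analytical form of the decay probability}

The decay probability, derived in Appendix A.1, is
\begin{equation}\label{W}
W\propto\Tr\Big[(1+\alpha\,\vec n\cdot\vec\sigma)\,M\,
(1+{\cal P}\,\vec e\cdot\vec\sigma)\,M^\dagger\Big]\ ,
\end{equation}
where $\vec\sigma$ are the Pauli matrices and
\begin{align*}
\vec n&=(\sin\theta_1\cos\chi,\ \sin\theta_1\sin\chi,\ \cos\theta_1)\ ,\\
\vec e&=(-\sin\theta\cos\phi_2,\ -\sin\theta\sin\phi_2,\ \cos\theta)\ .
\end{align*}
For ${\cal P}=0$, it depends only on the unnormalized $\Lambda$ density matrix
$R=MM^\dagger$:
\begin{multline}\label{W0}
W\propto R_{++}+R_{--}+\alpha(R_{++}-R_{--})\cos\theta_1\\
+2\alpha\sin\theta_1\big(\re R_{+-}\cos\chi-\im R_{+-}\sin\chi\big)\ .
\end{multline}
Measuring this distribution and the rate is equivalent to measuring $R$.

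Put $N=2L$. Then $R_{++}$ and $R_{--}$ are real polynomials in $x$ of degree at most
$N$, and $R_{+-}/\sin\theta_2$ is a complex polynomial of degree at most $N-1$. Their
coefficients are the $4N+2$ real \emph{moments}. The $N$ moments in $\im R_{+-}$
multiply the triple product $\sin\theta_1\sin\theta_2\sin\chi$ and are T-odd. The
others are T-even. The determinant
\begin{equation}
\Delta(x)=\det R
\end{equation}
is a real polynomial in $x$ of degree at most $2N$.

The two columns of $M$ may be multiplied by separate constant phases without
changing $R$. Two matrices related in this way will be called \emph{equivalent}.

\section{Factorization of the density matrix}

Let $u=\cos(\theta_2/2)$ and $v=\sin(\theta_2/2)$. Using powers of $u^2+v^2=1$, we
write the entries of $M$ as \emph{forms}, that is homogeneous polynomials in
$(u,v)$, of degree $N$. For a matrix $F$ of forms, $F^\dagger$ denotes the transpose
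with conjugated coefficients, and $F^r(u,v)=F(u,-v)$. We call $F$
\emph{admissible} if
\begin{equation}\label{adm}
F^r=\sigma_3F\sigma_3\ ,
\end{equation}
so that its diagonal entries are even in $v$ and the others are odd. This is the
helicity selection rule: the matrices (\ref{M}) are exactly the admissible matrices
of degree $N$. Products of admissible matrices are admissible.

A set of moments is a hermitian admissible matrix $R$ of degree $2N$. A
\emph{solution} for $R$ is an admissible $M$ of degree $N$ with $MM^\dagger=R$. The
arguments below hold for odd $N$ as well.\footnote{Odd $N$ describes the expansion in
$\Lambda h$ waves of both parities and half-integer spin up to $N/2$.}

A \emph{zero} of a matrix of forms is a value $t=v/u\in\mathbb C\cup\{\infty\}$ at
which all its entries vanish. Since $x=(1-t^2)/(1+t^2)$, real values of $t$
(including $\infty$) correspond to the physical interval $-1\le x\le1$. We write
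$R\ge0$ if $R$ is positive semidefinite there. An even form of degree $2n$ is
identified with a polynomial in $x$ of degree at most $n$. A deficit in this degree
counts as a zero at $x=\infty$, which we regard as a real value.

The first step removes the common factor of the entries of $R$. It uses the
classical Markov--Luk\'acs representation of a polynomial that is non-negative on
an interval.

\begin{lemma}
Let $R\ge0$ be non-zero. Then $R=hR_0$, where $h$ is a real even form, non-negative
for real $(u,v)$, and $R_0\ge0$ is hermitian, admissible, of even degree and without
zeros. There is a real admissible $Q$ with $QQ^\dagger=h\,{\bf 1}$. If $h$ has a
non-real zero $t$, then $Q$ can be chosen with four non-zero entries.
\end{lemma}

\begin{proof}
Let $h$ be the greatest common divisor of the entries of $R$. Hermiticity allows us
to take it real, and (\ref{adm}) gives $h^r=\pm h$. At every real $(u,v)\ne0$, the
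hermitian matrix $R_0=R/h$ is non-zero and, by continuity, $\det R_0\ge0$. Its
trace therefore never vanishes on the connected set $\mathbb R^2\setminus\{0\}$.
Choose the sign of $h$ so that this trace is positive. Then $R_0\ge0$ and $h\ge0$.
Hence both have even degree, $h^r=h$, and $R_0$ is admissible.

Let $f$ be a form with the zeros of $h$ in $\im t>0$, together with the real zeros
at half their multiplicity. Normalize it by $ff^\dagger=h$. Its zeros are invariant
under $t\to-t^*$, so its phase can be chosen to give $f^r=f^\dagger$. Thus $f=p+iq$,
with $p$ real and even and $q$ real and odd. We take
\[
Q=\begin{pmatrix}p&q\\-q&p\end{pmatrix}.
\]
If $h$ has a non-real zero, $f$ is not proportional to a real form, so neither $p$
nor $q$ vanishes identically.
\end{proof}

The main step is the next lemma. Without the condition (\ref{adm}), the
correspondence between factors and determinants is that of Refs.~\cite{ESS,HS}. The
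direct proof given here also controls the parity of the two columns.

\begin{lemma}
Let $R\ge0$ have degree $2N$ and no zeros. Suppose that $\Delta=\delta\delta^\dagger$
for a non-zero even form $\delta$ of degree $2N$. Then there is a solution $M$ with
$\det M=\delta$ up to a phase, and it is unique up to equivalence. If $R$ and
$\delta$ are real, $M$ can be chosen real.
\end{lemma}

\begin{proof}
Let $G=\adj R$ be the adjugate matrix. It is hermitian and admissible, has no zeros,
and satisfies $\det G=\Delta$. Define
\begin{equation}\label{V}
{\cal V}=\{\,m:\ m\mbox{ is a column of two forms of degree $N$, and $\delta$ divides }Gm\,\}\ .
\end{equation}
Write $\bar a$ for the index opposite to $a$. For any columns $m,m'$, direct
expansion gives
\begin{align}
G_{ab}\,(Gm)_{\bar a}-G_{\bar ab}\,(Gm)_a&=\pm\Delta\,m_{\bar b}\ ,\label{id1}\\
G_{ab}\;m^\dagger Gm'-(m^\dagger G)_b\,(Gm')_a&=\pm\Delta\,(m^\dagger)_{\bar a}\,m'_{\bar b}\ .\label{id2}
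\end{align}

\emph{Dimension.} At a zero of $\delta$ of order $k$, some entry $G_{ab}$ is
non-zero. By (\ref{id1}), if $(Gm)_a$ vanishes there to order $k$, so does
$(Gm)_{\bar a}$. This zero thus imposes at most $k$ linear conditions. In total there
are at most $2N$ conditions on $2N+2$ coefficients, so $\dim{\cal V}\ge2$.

\emph{Scalar product.} Let $m,m'\in{\cal V}$. Then $\delta^\dagger$ divides
$m^\dagger G$ and $\delta$ divides $Gm'$. By (\ref{id2}), $\Delta$ divides
$G_{ab}\,m^\dagger Gm'$ for all $a,b$. The $G_{ab}$ have no common factor, so
$\Delta$ divides $m^\dagger Gm'$. Both forms have degree $4N$. Hence
\begin{equation}
\langle m,m'\rangle=\frac{m^\dagger Gm'}{\Delta}=m^\dagger R^{-1}m'
\end{equation}
is a constant. It is a scalar product on ${\cal V}$, since $R^{-1}$ is positive
definite at all real points where $\Delta\ne0$. Evaluation at one such point embeds
${\cal V}$ isometrically in $\mathbb C^2$, so $\dim{\cal V}=2$.

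\emph{Factor.} Let the columns of $M$ be an orthonormal basis of ${\cal V}$. Then
$M^\dagger R^{-1}M={\bf 1}$, that is $R=MM^\dagger$. It follows that
\begin{equation}\label{GM}
GM=(\det M)\,\adj M^\dagger\ .
\end{equation}
The matrix $M^\dagger$ has no zeros, because $R$ has none. Since $\delta$ divides
$GM$, it divides $\det M$. The degrees are equal and
$(\det M)(\det M)^\dagger=\delta\delta^\dagger$, so $\det M=\delta$ up to a phase.

\emph{Parity.} Since $G$ is admissible and $\delta$ is even, the involution
$m\to\sigma_3m^r$ preserves ${\cal V}$ and its scalar product. Choose the orthonormal
basis to consist of eigenvectors, so that
$\sigma_3M^r=M\diag(\epsilon_1,\epsilon_2)$ with $\epsilon_i=\pm1$. Taking determinants
and using that $\det M$ is even gives $\epsilon_1\epsilon_2=-1$. With the order
$\epsilon_1=1$, $\epsilon_2=-1$, the matrix $M$ is admissible.

\emph{Uniqueness and reality.} By (\ref{GM}), the columns of any solution with
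determinant proportional to $\delta$ lie in ${\cal V}$. They are unit vectors in the
two one-dimensional eigenspaces, so each is fixed up to a phase. If $R$ and $\delta$
are real, both eigenspaces are invariant under complex conjugation and contain real
unit vectors.
\end{proof}

The construction is explicit. For simple non-real zeros $x_1,\dots,x_N$ of $\delta$,
each column of $M$ has $N+1$ unknown coefficients and obeys the $N$ linear equations
$G(x_k)\,m(x_k)=0$. Its norm is then fixed by $m^\dagger R^{-1}m=1$ at one angle.

It remains to consider a $\Lambda$ that is fully polarized at every angle.

\begin{lemma}
If $R\ge0$ has no zeros and $\Delta\equiv0$, there is a solution. It can be chosen
real if $R$ is real.
\end{lemma}

\begin{proof}
Divide a non-zero column of $R$ by the common factor of its entries, and call the
result $m$. Since $R$ has rank one, $R=mw$ for a row $w$ of forms, and $w$ has no
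zeros. Hermiticity and positivity make $w^\dagger$ a positive constant times $m$.
After rescaling, $R=mm^\dagger$, and this fixes $m$ up to a phase. The column
$\sigma_3m^r$ has the same property, so $\sigma_3m^r=\pm m$. According to the sign,
$M=(m,0)$ or $M=(0,m)$ is a solution. For real $R$ the construction is real.
\end{proof}

\section{Results}

In the first three subsections the $\Lambda_b$ is unpolarized.

\subsection{Physical region of the moments}

\begin{result}
A set of moments $R$ comes from amplitudes with $j\le L$ if and only if
\begin{equation}\label{region}
{\rm (i)}\ \ R\ge0\ \mbox{ for }-1\le x\le1\ ,\qquad
{\rm (ii)}\ \ \Delta(x)\ge0\ \mbox{ for all real }x\ .
\end{equation}
\end{result}

\begin{proof}
For any solution, (i) is immediate. Moreover $\det M$ is a polynomial $\delta(x)$, so
$\Delta(x)=|\delta(x)|^2$ on the whole real axis.

Conversely, let $R\neq0$ satisfy (\ref{region}), and write $R=hR_0$ as in Lemma 1.
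Since $\Delta=h^2\det R_0$, the polynomial $\det R_0$ is non-negative for all real
$x$. It therefore equals $\delta_0\delta_0^\dagger$ for a polynomial $\delta_0$ of half
its degree, or vanishes identically. Lemma 2 or Lemma 3 gives a solution $M_0$ for
$R_0$. Then $M=M_0Q$ is a solution for $R$.
\end{proof}

Condition (ii) does not follow from positivity. For example, $R=\diag(1,2+x)$ is
positive at every physical angle, but no finite set of partial waves produces it.

The role of (ii) is to test coherence. By the matrix Fej\'er--Riesz
theorem~\cite{HS}, a hermitian matrix polynomial that is non-negative on the real
line equals $FF^\dagger$, with $F$ square and of half the degree. Apply this to any
$R$ satisfying (i), and split $F=F_++F_-$ with $F_\pm^r=\pm\sigma_3F_\pm\sigma_3$.
Averaging $R$ with $\sigma_3R^r\sigma_3=R$ gives
$R=F_+F_+^\dagger+F_-F_-^\dagger$, where $F_+$ and $F_-\sigma_1$ are admissible. Thus
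(i) alone characterizes incoherent sums, such as averages over the pair mass, and
two terms always suffice.

\subsection{Number of solutions}

\begin{result}
Let $R$ satisfy (\ref{region}), with $\Delta\not\equiv0$.

{\rm (a)} Suppose that $R$ has no zero at a non-real $t$. Then $M\to\det M$ is a
bijection between the solutions, up to equivalence, and the polynomials $\delta$ with
$\delta\delta^\dagger=\Delta$, up to a phase. If the conjugate pairs of non-real zeros
of $\Delta(x)$ have multiplicities $k_1,\dots,k_n$, the number of solutions is
\begin{equation}\label{count}
(k_1+1)\cdots(k_n+1)\ \le\ 2^N=4^L\ .
\end{equation}

{\rm (b)} If $R$ has a zero at a non-real $t$, there is a continuum of inequivalent
solutions.

{\rm (c)} Outside a set of amplitudes of measure zero, case {\rm (a)} holds and there
are exactly $4^L$ solutions.
\end{result}

\begin{proof}
(a) If $R$ has no zeros, the bijection is Lemma 2. Otherwise the factor $h$ of
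Lemma 1 has only real zeros, so $h=g^2$ with $g$ real and $g^r=\pm g$. For real
$(u,v)$ we have $\Tr R=\sum|M_{\lambda\mu}|^2$, so $g$ divides every solution $M$. Hence
$M=gM_0$ if $g$ is even, and $M=gM_0\sigma_1$ if $g$ is odd, where $M_0$ is an
arbitrary solution for $R_0$. In both cases $\det M=\pm h\det M_0$. Every $\delta$ with
$\delta\delta^\dagger=h^2\det R_0$ is divisible by $h$, since the zeros of $h$ are real.
The bijection for $R_0$ therefore gives the one for $R$.

To count the $\delta$, note that $\delta$ takes each real zero of $\Delta$ with half
its multiplicity. For the $i$-th non-real pair it takes one member $0,1,\dots$ or
$k_i$ times, and the conjugate the remaining number of times. The bound follows from
$\sum k_i\le N$.

(b) Choose $Q$ with four non-zero entries, and let $M_0$ be a solution for $R_0$. For
every real $\gamma$,
\begin{equation}
M_\gamma=M_0\diag(e^{i\gamma},1)\,Q
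\end{equation}
is a solution. Suppose $M_\gamma$ and $M_{\gamma'}$ are equivalent, and cancel $M_0$,
whose determinant is not identically zero. The second row forces both column phases
to be trivial. The first row then gives $e^{i\gamma}=e^{i\gamma'}$.

(c) The admissible matrices
\[
\begin{pmatrix}c\,u&c'v\\-v&u\end{pmatrix}
\]
have determinant $cu^2+c'v^2$. Products of $N$ of them show that $\det M$ can be any
even form of degree $2N$. The discriminant of $\Delta(x)$ is thus a non-zero
polynomial in the real and imaginary parts of the amplitudes. Where it does not
vanish, $\Delta$ has $2N$ simple zeros. They are non-real, because real zeros of
$\delta\delta^\dagger$ are multiple. A zero of $R$ would be a multiple zero of
$\Delta$, so $R$ has none, and (\ref{count}) equals $2^N$.
\end{proof}

There are thus four solutions with $S$ and $P$ waves, and sixteen when $D$ waves are
added. Ignoring the selection rule would give the count $2^{2N}=16^L$ of
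Ref.~\cite{ESS}.

The cutoff $L$ cannot itself be measured at fixed mass. Raising it by one multiplies
$R$ by $(u^2+v^2)^2$, which vanishes at $t=\pm i$. By (b), a finite set of solutions
then becomes a continuum, and all the new solutions contain the higher wave.

\subsection{Complete test of Time Reversal}

If TR holds and final-state phases are absent, the helicity amplitudes are
relatively real~\cite{GL}. We refer to this as naive TR invariance.

\begin{result}
Let $R$ satisfy (\ref{region}). It can be produced by real amplitudes if and only if
\begin{equation}\label{T}
\im R_{+-}\equiv0\qquad\mbox{and}\qquad\Delta\mbox{ is the square of a real polynomial.}
\end{equation}
\end{result}

\begin{proof}
For real $M$, the matrix $R$ is real and $\Delta=(\det M)^2$. Conversely, let $R\ne0$
be real and $\Delta=\delta^2$ with $\delta$ real. In Lemma 1, $R_0$ and $Q$ are real.
From $h^2\det R_0=\delta^2$ we see that $\delta_0=\delta/h$ is a real even form with
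$\delta_0^2=\det R_0$. Lemma 2 or Lemma 3 gives a real $M_0$, and $M_0Q$ is a real
solution.
\end{proof}

The first condition in (\ref{T}) says that the $N$ triple-product moments vanish. The
second gives $N$ further equations among the T-even moments. When $\Delta$ has degree
$2N$, let $\delta$ be the polynomial part of the expansion of $\sqrt\Delta$ at large
$x$. Then $\Delta-\delta^2$ has degree at most $N-1$, and its $N$ coefficients must
vanish.

These equations are not consequences of the first condition. For $N\ge1$, the real
matrices $R$ form a space of dimension $3N+2$. The physical ones contain an open
subset of this space, around
\[
R={\bf 1}+\tfrac12\sin(N\theta_2)\,\sigma_1\ ,\qquad
\Delta=\tfrac34+\tfrac14T_N(x)^2\ ,
\]
where $T_N$ is the Chebyshev polynomial. Real amplitudes have only $2N+2$ parameters,
so they fill a subset of codimension at least $N$. Almost every physical distribution
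with vanishing triple products therefore still requires complex amplitudes.

Strong phases can violate either condition in (\ref{T}). As usual, a claim of true TR
violation needs a comparison with $\bar\Lambda_b$ decays, or knowledge of those
phases. The second condition also presupposes a single set of amplitudes, as for a
narrow resonance or a narrow mass bin.

\subsection{Polarized $\boldsymbol{\Lambda_b}$}

\begin{result}
Let ${\cal P}\neq0$ and $\det M\not\equiv0$. The distribution (\ref{W}) and the rate
determine ${\cal P}$, and they determine $M$ up to an overall phase and finitely many
choices. The choice is unique if and only if the four entries of $M$ have no common
zero at a non-real value of $x$.
\end{result}

\begin{proof}
The unit vectors $\vec n$ and $\vec e$ vary independently. The data therefore give
$R$ and $K_i={\cal P}M\sigma_iM^\dagger$ for $i=1,2,3$. The identity
\begin{equation}
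K_1R^{-1}K_2R^{-1}K_3=i\,{\cal P}^3R
\end{equation}
fixes ${\cal P}$. Any other solution $M'$ then obeys $M'YM'^\dagger=MYM^\dagger$ for all
matrices $Y$. Hence $M'=\omega M$, where $\omega$ is an even rational function of
modulus one for real $t$.

Write $M=gM_1$, with $M_1$ free of zeros. The form $g$ has a definite parity, so
$g=u^av^b\tilde g$, with $a,b\in\{0,1\}$ and $\tilde g$ a polynomial in $x$. The
solutions $M'$ are obtained by replacing $\tilde g$ by any $\tilde g'$ with
$\tilde g'\tilde g'^\dagger=\tilde g\tilde g^\dagger$. Up to a phase there are finitely
many of these, and only one exactly when all zeros of $\tilde g$ are real.
\end{proof}

\subsection{Application to $\boldsymbol{\Lambda_b\to\Lambda V}$}

For a vector meson we use the notation of Ref.~\cite{GL},
$a_\pm=H^1_{\pm1/2,0}$ and $b_\pm=H^1_{\mp1/2,\mp1}$, with
$|a_+|^2+|a_-|^2+|b_+|^2+|b_-|^2=1$. Then
\begin{equation}
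M=\sqrt3\begin{pmatrix}a_+\,x&-b_-\sin\theta_2/\sqrt2\\ b_+\sin\theta_2/\sqrt2&a_-\,x\end{pmatrix}.
\end{equation}
The decay $V\to\ell^+\ell^-$ carries the same information as $V\to h^+h^-$
(Appendix A.2). For ${\cal P}=0$ one measures
\begin{equation}\label{RP}
R_{\pm\pm}=3|a_\pm|^2x^2+\tfrac32|b_\mp|^2(1-x^2)\ ,\qquad
R_{+-}=\tfrac{3}{\sqrt2}\,X\,x\sin\theta_2\ ,
\end{equation}
where $X=z_+-z_-$, $z_+=a_+b_+^*$ and $z_-=b_-a_-^*$.

The data thus give the four moduli and $X$, and hence the three sides $y_\pm=|z_\pm|$
and $|X|$ of a triangle. Given non-negative squared moduli, a pure $P$-wave solution
exists exactly when $|y_+-y_-|\le|X|\le y_++y_-$. As for the unitarity
triangle~\cite{JS}, the area measures a T-odd invariant,
${\cal J}=\im(a_+a_-b_+^*b_-^*)$:
\begin{equation}\label{J}
4{\cal J}^2=\big[(y_++y_-)^2-|X|^2\big]\big[|X|^2-(y_+-y_-)^2\big]\ .
\end{equation}
For $X\ne0$, expanding $(z_++z_-)X^*$ gives
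\begin{equation}\label{zz}
z_++z_-=\frac{y_+^2-y_-^2-2i{\cal J}}{X^*}\ .
\end{equation}
The two signs of ${\cal J}$ yield the two $P$-wave solutions. In Ref.~\cite{GL}, the
T-odd observable $\Delta_{t_1}=2\im(z_++z_-)$ is reached through a term proportional
to ${\cal P}$. Equations (\ref{J}) and (\ref{zz}) give it at ${\cal P}=0$, up to this
twofold choice.

As an example, take
\begin{equation}\label{ex}
a_+=\tfrac12e^{i\pi/4}\ ,\qquad b_-=\tfrac12e^{3i\pi/4}\ ,\qquad a_-=b_+=\tfrac12\ .
\end{equation}
Here $X=\sqrt2/4$ is real, so every unpolarized triple product vanishes. If the phases
are weak ones, the antibaryon has the conjugate amplitudes and the same $R$, so every
unpolarized $CP$ asymmetry vanishes too. Yet (\ref{J}) gives $|{\cal J}|=1/16$, the
largest value allowed by the normalization.

For $V=\rho^0$ or $\phi$, an $S$ wave may also be present. If ${\cal J}\neq0$, Result 2
shows that the distribution (\ref{RP}) has exactly four solutions with $L=1$. Besides
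the two above, there are two which contain an $S$ wave. Its fraction of the rate,
computed in Appendix A.3, is
\begin{equation}\label{FS}
F_S=\frac32\,\big(|b_+|^2+|b_-|^2\big)\,\frac{E}{E+|X|^2}\ ,\qquad
E=|wK|+\re(w^*K)\ ,
\end{equation}
where $w=b_+b_-$ and $K=2a_+a_--w$. For (\ref{ex}), $E=(\sqrt5-1)/16$ and
$F_S\simeq29\%$. Choosing different solutions for $\Lambda_b$ and $\bar\Lambda_b$ would
thus produce large partial-wave $CP$ asymmetries from $CP$-symmetric data. Rejecting
such solutions requires polarization or dynamical input, for instance line shapes as
in Ref.~\cite{Xie}.

\section{Conclusion}

The relation between the amplitudes and the angular distribution of
$\Lambda_b\to\Lambda h^+h^-$ has been inverted for any finite number of partial waves.
Without polarization, the answer is governed by the determinant of the $\Lambda$
density matrix. Its sign at unphysical angles completes the conditions for a physical
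distribution. Its non-real zeros label the solutions, of which there are generically
$4^L$. Whether it is a perfect square decides, together with the triple products, if
the amplitudes can be real.

The last property doubles the number of naive TR tests available with unpolarized
beauty baryons, and no further such test exists at fixed mass. For
$\Lambda_b\to\Lambda J/\psi$, the additional test is the vanishing of the expression
(\ref{J}), which involves only moments of the kind already measured~\cite{LHCbpol}.
All statements here concern exact moments. No fit to data has been made, and the
effects of finite statistics and of the mass-bin width remain to be assessed.

\section*{Appendix}
\appendix
\section{Angular distributions}

\subsection{$\boldsymbol{\Lambda_b\to\Lambda h^+h^-}$ decay}

Let $M_i$ be the $\Lambda_b$ spin projection and $\lambda_3$ the proton helicity. The
$\Lambda$ decay amplitudes obey $|h_{\pm1/2}|^2\propto1\pm\alpha$. The cascade amplitude
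is
\begin{multline*}
{\cal A}_{\lambda_3M_i}=h_{\lambda_3}\sum_{j,\lambda,\mu}\sqrt{2j+1}\,H^j_{\lambda,\lambda-\mu}\,
D^{1/2\,*}_{M_i\mu}(\phi,\theta,0)\\
\times D^{1/2\,*}_{\lambda\lambda_3}(\phi_1,\theta_1,0)\,
D^{j\,*}_{\lambda-\mu,0}(\phi_2,\theta_2,0)\ .
\end{multline*}
The last factor equals $e^{i(\lambda-\mu)\phi_2}d^j_{\lambda-\mu,0}(\theta_2)$. Absorbing
its phase in the other two rotations gives
\[
{\cal A}_{\lambda_3M_i}=h_{\lambda_3}\big(D_1^\dagger MD_0^\dagger\big)_{\lambda_3M_i}\ ,
\]
with $D_1=D^{1/2}(\chi,\theta_1,0)$ and $D_0=D^{1/2}(\phi,\theta,-\phi_2)$. We square, sum
over $\lambda_3$, and average with the density matrix $(1+{\cal P}\sigma_3)/2$. Since
$D_1\sigma_3D_1^\dagger=\vec n\cdot\vec\sigma$ and
$D_0^\dagger\sigma_3D_0=\vec e\cdot\vec\sigma$, this yields Eq.~(\ref{W}).

\subsection{$\boldsymbol{V\to\ell^+\ell^-}$ decay}

For two spinless mesons, the decay matrix of the vector meson is
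\[
\Pi_{\lambda_2\lambda_2'}=d^1_{\lambda_20}(\theta_2)\,d^1_{\lambda_2'0}(\theta_2)\,
e^{i(\lambda_2-\lambda_2')\phi_2}\ .
\]
For leptons of velocity $\beta$ coupled to a vector current, the two configurations
with $\lambda_{\ell^-}-\lambda_{\ell^+}=\pm1$ have weight $1$ each. Those with
$\lambda_{\ell^-}=\lambda_{\ell^+}$ have total weight $1-\beta^2$. By unitarity of $d^1$,
the decay matrix is ${\bf 1}-\beta^2\Pi$.

Denote by $\langle\ \rangle$ the average over the direction $(\theta_2,\phi_2)$. Since
$\langle\Pi\rangle={\bf 1}/3$, the leptonic distribution is, up to normalization,
\[
W_{\ell\ell}=3\langle W\rangle-\beta^2W\ ,\qquad
\langle W_{\ell\ell}\rangle=(3-\beta^2)\langle W\rangle\ .
\]
For $0<\beta\le1$, each of $W$ and $W_{\ell\ell}$ therefore determines the other.

\subsection{$\boldsymbol{S}$-wave solutions of a $\boldsymbol{P}$-wave distribution}

For a pure $P$ wave, $\det M=\frac32(Kx^2+w)$, with zeros $\pm x_0$ and $x_0^2=-w/K$.
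Since $\im(w^*K)=2{\cal J}\ne0$, the four zeros $\pm x_0,\pm x_0^*$ of $\Delta$ are
distinct and non-real. The two pure $P$-wave solutions have determinants even in $x$.
The other two have, up to a phase,
\[
\det M'=\tfrac32K\,(x\mp x_0)(x\pm x_0^*)\ .
\]
Write either of them as
\[
M'=\sqrt3\begin{pmatrix}S_++A_+x&B_-\sin\theta_2\\B_+\sin\theta_2&S_-+A_-x\end{pmatrix}.
\]
The coefficient of $x$ in $\det M'/3$ is $Z=S_+A_-+S_-A_+$. Hence
$|Z|^2=|K|^2(\im x_0)^2=E/2$. Comparing $M'M'^\dagger$ with Eq.~(\ref{RP}) gives
\begin{gather*}
\re(S_\pm A_\pm^*)=0\ ,\qquad|S_\mp|^2+|B_\pm|^2=\tfrac12|b_\pm|^2\ ,\\
S_+B_+^*+B_-S_-^*=0\ ,\qquad A_+B_+^*+B_-A_-^*=X/\sqrt2\ .
\end{gather*}
Multiply the last equation by $S_-$ or by $S_+^*$, and use the first and third. This
gives
\[
XS_-=\sqrt2\,B_+^*Z\ ,\qquad XS_+^*=\sqrt2\,B_-Z^*\ .
\]
Thus $|X|^2|S_\mp|^2=E|B_\pm|^2$, and the second equation yields
\[
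|S_\mp|^2=\frac{|b_\pm|^2}{2}\,\frac{E}{E+|X|^2}\ .
\]
The total rate, $\frac12\int_{-1}^1\Tr R\,dx=1$, is the same for all solutions. Therefore
$F_S=3(|S_+|^2+|S_-|^2)$, which is Eq.~(\ref{FS}).

\end{document}
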